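# The ideal Bose gas in boxes of arbitrary shape: local states and density fields at all scales, in both ensembles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tamura and Zagrebnov found the position distribution of the grand-canonical ideal Bose gas in two families of anisotropic boxes, at three length scales. We determine it in the bulk for arbitrary sequences of boxes in dimension $d\ge3$, at all scales, in both the canonical and the grand-canonical ensemble. The local quantum states converge in trace norm. At intermediate scales the density is governed by a complex Brownian motion indexed by the logarithm of the scale. We give necessary and sufficient conditions for local equivalence of ensembles, for ergodicity of the canonical limit, and for randomness of the canonical macroscopic profile. In particular, the non-ergodicity found by Tamura and Zagrebnov is not an artifact of the grand-canonical ensemble.

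## 1. Introduction

### Known results

Tamura and Zagrebnov [TZ] study the grand-canonical gas in the Dirichlet slab $Le^{\alpha L}\times Le^{\alpha L}\times L$ and the Dirichlet beam $L^2\times L\times L$. For each, they find the weak limit of the point process at the centre, and the limit of the density at scale $L$ and at the scale of the whole box. Above the critical density their point process is a nontrivial mixture of ergodic processes. They suggest that this is an artifact of the ensemble [TZ, Remark 1.8].

The other relevant results are as follows.

* **Grand-canonical, anisotropic.** The types of generalized condensation, the second critical density, the law of the total density and the limit state are due to van den Berg, Lewis, Pulé and Lunn [vdB, BLP, BLL]. Coherence lengths and cycle lengths are studied in [BZ, Be].
* **Canonical, isotropic.** Cannon [Ca] found the limit state. Tamura and Ito [TI] found the limit point process, and Eisenbaum [E] identified it as a Cox process. For loop descriptions see [Vo, KVZ]. Deuchert, Napiórkowski and Ruba [DNR] recently obtained the same process for a weakly interacting grand-canonical gas on the cubic torus.
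* **Canonical, anisotropic.** Buffet, de Smedt and Pulé [BSP] and Pulé and Zagrebnov [PZ] treated single occupation numbers in boxes whose sides are powers of the volume. This class excludes the slab. Sun [S] recently found the canonical law of the macroscopic Feynman cycles under general spectral hypotheses.

To my knowledge, the canonical position distribution has not been determined for strongly anisotropic boxes. Nor has the law of the density at general intermediate scales, in either ensemble.

### What is new

1. Theorem 1 gives the joint local limit at finitely many bulk points, in trace norm, for all box shapes and both ensembles. Its grand-canonical one-point case is essentially known [BLL, TZ].
2. Theorem 2 gives the joint limit of the density in concentric windows of arbitrary size and aspect ratio. The six theorems of [TZ] are special cases of Theorems 1 and 2.
3. Corollary 3 gives three sharp criteria, and Corollary 4 extends both theorems to the mean-field gas.

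The proofs use the Glauber–Sudarshan coherent-state representation and the expansion in cycle lengths (compare [Be]). They also use the classical device of eliminating the ground state in the canonical ensemble [BSP, PZ]. Gaussian fields conditioned on their mass appear in related problems in [Lu, AK, DR]. The main additional tool is the conditioning estimate (13).

## 2. Results

### Setting

Fix $d\ge3$, and choose units with $\beta\hbar^2/2m=1$. All limits are taken along a sequence of boxes
$$\Lambda=\prod_{j=1}^d(0,L_j),\qquad L_1\ge\dots\ge L_d\to\infty .$$
Put $V=L_1\cdots L_d$, $S=L_3\cdots L_d$ and $\ell_*=L_2S$. Write $x/L=(x_j/L_j)_{j\le d}$.

Fix Dirichlet, Neumann or periodic boundary conditions. Let $e_1,e_2,\dots$ be the real trigonometric orthonormal eigenbasis of $-d^2/du^2$ on $(0,1)$. Let $0=\omega_1<\omega_2\le\cdots$ be the eigenvalues minus the lowest one. Thus $|e_k|\le\sqrt2$. We have $e_1(u)=\sqrt2\sin\pi u$ in the Dirichlet case and $e_1=1$ otherwise. For $\mathbf k\in\mathbb N^d$ and $u\in(0,1)^d$ put
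$$\phi_{\mathbf k}(x)=V^{-1/2}\prod_j e_{k_j}(x_j/L_j),\qquad \eta_{\mathbf k}=\sum_j\frac{\omega_{k_j}}{L_j^2},\qquad \chi(u)=\prod_{j\ge3}e_1(u_j).$$

Let $N/V\to\rho\in(0,\infty)$. The canonical ensemble has exactly $N$ particles. The grand-canonical ensemble, in which $N$ need not be an integer, has mean occupation numbers
$$n_{\mathbf k}=(e^{\eta_{\mathbf k}+\delta}-1)^{-1},\qquad\text{where $\delta>0$ is fixed by }\sum_{\mathbf k}n_{\mathbf k}=N .$$

The shape of the boxes enters through two numbers in $[0,\infty]$:
$$a=\lim\frac{L_1^2}{V},\qquad b=\lim\frac{\log L_2}{2\pi S}.$$
These limits, like the others assumed below, always exist along a subsequence. Define
$$\mathcal K_\delta(w)=\sum_{t=1}^\infty e^{-t\delta}(4\pi t)^{-d/2}e^{-|w|^2/4t},\qquad \rho_c=\mathcal K_0(0).$$
Split the density as $\rho=\rho_{\rm n}+q+\sigma$, where
$$\rho_{\rm n}=\min(\rho,\rho_c),\qquad q=\min(b,\rho-\rho_{\rm n}),\qquad \sigma=(\rho-\rho_c-b)_+ .$$
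Let $\delta_0\ge0$ solve $\mathcal K_{\delta_0}(0)=\rho_{\rm n}$.

### The limit fields

Throughout, "Gaussian" means centred, complex and circularly symmetric, and covariance means $\mathbb E X\overline Y$. The following objects are independent.

* $\psi_1,\psi_2,\dots$ are Gaussian fields on $\mathbb R^d$ with covariance $\mathcal K_{\delta_0}(w-w')$.
* $B$ is a complex Brownian motion with $\mathbb E|B_t|^2=t$.
* If $\sigma>0$ and $a=\infty$, then $\Omega$ is the Gaussian process on $\mathbb R$ with covariance $\sigma e^{-|s-s'|/(2\sigma)}$.
* If $\sigma>0$ and $a<\infty$, then $Z=\sum_k\zeta_ke_k$ is the continuous random function on $(0,1)$ defined below.

If $\sigma=0$, set $Z=\Omega=0$. Only $Z$ depends on the ensemble.

**Grand-canonical $Z$.** The $\zeta_k$ are independent Gaussians with variances
$$v_1=1/\lambda,\qquad v_k=a/(\omega_k+a\lambda)\quad(k\ge2),$$
where $\lambda>0$ is the unique solution of $\sum_kv_k=\sigma$.

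**Canonical $Z$.** Take independent Gaussians $\zeta_k$, $k\ge2$, with variances $a/\omega_k$, and condition them on
$$T:=\sum_{k\ge2}|\zeta_k|^2\le\sigma.$$
Then let $|\zeta_1|^2=\sigma-T$, and give $\zeta_1$ an independent uniform phase.

### Local states

Let $r(x,y)=|(x_1-y_1,\,x_2-y_2)|$. Call sequences of points $x^1,\dots,x^m\in\Lambda$ *admissible* if $x^i/L\to u^i\in(0,1)^d$, if $|x^i-x^l|\to\infty$ for $i\ne l$, and if the limits
$$\gamma_{il}=\lim\frac{\log_+r(x^i,x^l)}{2\pi S},\qquad \tau_{il}=\lim\frac{|x_1^i-x_1^l|}{\ell_*}$$
exist in $[0,\infty]$.

Let $(Q_i)$ be Gaussian with covariance $(q-\gamma_{il})_+$. This matrix equals $\int_0^q\mathbf 1\{\gamma_{il}\le t\}\,dt$. It is positive semidefinite because $\gamma$ satisfies the ultrametric inequality.

If $a<\infty$, put $Z_i=Z(u_1^i)$. If $a=\infty$, let $(Z_i)$ be Gaussian with covariance $\sigma e^{-\tau_{il}/(2\sigma)}$, read as $0$ when $\sigma=0$. Take $(Q_i)$, $(Z_i)$ and $(\psi_i)$ independent, and set
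$$X_i=\chi(u^i)\big(Q_i+e_1(u^i_2)Z_i\big).$$

For a one-particle vector $v$, let
$$\mathsf C(v)=e^{-\|v\|^2}\bigoplus_{n\ge0}\frac1{n!}\,|v^{\otimes n}\rangle\langle v^{\otimes n}|$$
be the phase-averaged coherent state. Its particle positions form a Poisson process of intensity $|v|^2$.

**Theorem 1.** *Let $x^1,\dots,x^m$ be admissible and let $D\subset\mathbb R^d$ be a ball. In either ensemble, regard the reduced Gibbs state on $\bigcup_i(x^i+D)$ as a state on the Fock space over $L^2(D)^m$. It converges in trace norm to*
$$\mathbb E\,\mathsf C\big((\psi_i+X_i)_{i\le m}\big).$$
*In particular, the point processes seen from $x^1,\dots,x^m$ converge jointly, in total variation on bounded sets, to Cox processes with intensities $|\psi_i+X_i|^2$.*

### Density fields

Let $U=(-\frac12,\frac12)^d$. A *window* is a sequence of boxes
$$W=\{x(y):y\in U\}\subset\Lambda,\qquad x(y)=(c_j+\ell_jy_j)_{j\le d},$$
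with all $\ell_j\ge1$ and $|W|\to\infty$. We assume that $u(y)=\lim x(y)/L$ exists and lies in $(0,1)^d$ for $y\in U$. We also assume that
$$\gamma=\lim\frac{\log\max(\ell_1,\ell_2)}{2\pi S},\qquad \tau=\lim\frac{\ell_1}{\ell_*}$$
exist in $[0,\infty]$. Note that $\tau\le a$. The random measure $\mu_W$ on $\overline U$ gives mass $1/|W|$ to each $y\in U$ such that $x(y)$ is a particle position. Put
$$Y(y)=\begin{cases}Z(u_1(y))&\text{if }a<\infty,\\ \Omega(\tau y_1)&\text{if }\tau<a=\infty,\\ 0&\text{if }\tau=\infty.\end{cases}$$

**Theorem 2.** *In either ensemble, $\mu_W$ converges in law to $R(y)\,dy$, where, with $u=u(y)$,*
$$R(y)=\rho_{\rm n}+\chi(u)^2\Big[\min(q,\gamma)+\sigma e_1(u_2)^2\mathbf 1_{\{\tau=\infty\}}+\big|B_{(q-\gamma)_+}+e_1(u_2)Y(y)\big|^2\Big].$$
*The convergence is joint for finitely many windows with a common centre, with the same $B$, $Z$ and $\Omega$ for all of them.*

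**Corollary 3.** *Consider the limit point process at any one bulk point.*

1. *It is the same in both ensembles if and only if $\rho\le\rho_c+b$ or $a=\infty$.*
2. *In the canonical ensemble it is ergodic if and only if $\rho\le\rho_c$ or $a=b=0$.*

*Moreover:*

3. *The canonical macroscopic profile (the case $W=\Lambda$) is random if and only if $\rho>\rho_c+b$ and $0<a<\infty$.*

**Corollary 4.** *Add the mean-field interaction $g_0\mathcal N^2/(2V)$ to the grand-canonical Hamiltonian, where $g_0>0$ and $\mathcal N$ is the particle number. Choose the chemical potentials so that the mean density tends to $\rho$. Then Theorems 1 and 2 hold, with the canonical limits.*

### Examples

**The slab of [TZ].** Here $a=0$ and $b=\alpha/2\pi$. Let $\rho>\rho_c$ and let $f\ge0$ be continuous with compact support. Put $h=\sqrt{1-e^{-f}}$. Let $K_f$ be the operator with kernel $h(x)\mathcal K_0(x-y)h(y)$, and put $A_f=\langle h,(1+K_f)^{-1}h\rangle$.

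Gaussian integration over $\psi_1$ gives the Laplace functional $\operatorname{Det}(1+K_f)^{-1}\,\mathbb E e^{-A_f|X_1|^2}$. At the centre of the slab put $\kappa_1=8\sigma$ and $\kappa_2=2q$. In the grand-canonical ensemble the expectation is $(1+(\kappa_1+\kappa_2)A_f)^{-1}$, as in [TZ]. The canonical Laplace functional is instead
$$\frac{1}{\operatorname{Det}(1+K_f)}\cdot\frac1{1+\kappa_2A_f}\exp\Big(-\frac{\kappa_1A_f}{1+\kappa_2A_f}\Big).$$
Thus the canonical point process determines the two kinds of condensate separately, while the grand-canonical one sees only $\kappa_1+\kappa_2$.

**The other theorems of [TZ].** Their beam has $a=1$ and $b=0$. Their four density theorems follow from Theorem 2 with $\ell_j\asymp L$ and with $W=\Lambda$. In their last theorem the kernel must carry the factor $1/4$ that appears in their final lemma.

**Intermediate scales.** Take the canonical ensemble with $a=0$, $\rho>\rho_c$ and periodic boundary conditions. For $0\le t\le q$, the density in a window with $\gamma=q-t$ converges to
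$$\rho+\big(|\sqrt\sigma+B_t|^2-\sigma-t\big),$$
in the sense of finite-dimensional distributions in $t$. This is a compensated squared Bessel process of dimension two.

## 3. The grand-canonical kernel

Below, $c$ and $C$ are positive constants that do not depend on the box. Put $g_t(s)=(4\pi t)^{-1/2}e^{-s^2/4t}$ and
$$h_t^L(x,y)=\frac1L\sum_ke^{-t\omega_k/L^2}e_k(x/L)e_k(y/L),\qquad \theta_t^L=\frac1L\sum_ke^{-t\omega_k/L^2}.$$
Since $\omega_k\ge1+ck^2$ for $k\ge2$, we have for all $t>0$
$$\big|h_t^L(x,y)-L^{-1}e_1(x/L)e_1(y/L)\big|\le2(\theta_t^L-L^{-1})\le Ct^{-1/2}e^{-t/L^2}.\tag{1}$$
For all $t>0$ and $x,y\in[\epsilon L,(1-\epsilon)L]$ we also have
$$|\theta_t^L-g_t(0)|\le C/L,\qquad |h_t^L(x,y)-g_t(x-y)|\le C_\epsilon/L.\tag{2}$$

To prove (2), note that for $t\ge L^2$ every term is $O(1/L)$ by (1). For $t\le L^2$, first ignore the subtraction of the lowest eigenvalue. The first bound is then a comparison of a sum with an integral. The second follows from the method of images, since the other images contribute at most $4\sum_{n\ge1}g_t(n\epsilon L)\le2/(\epsilon L)$. Subtracting the lowest eigenvalue multiplies by $1+O(t/L^2)$, which adds an error $O(1/L)$.

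Call $[k]=(k,1,\dots,1)$ an *axial mode*, so that $[1]$ is the ground state. Define
$$K(x,y)=\sum_{\mathbf k}n_{\mathbf k}\phi_{\mathbf k}(x)\phi_{\mathbf k}(y)=\sum_{t\ge1}e^{-t\delta}\prod_jh_t^{L_j}(x_j,y_j),$$
$$G(x_1,y_1)=\frac1V\sum_kn_{[k]}e_k\Big(\frac{x_1}{L_1}\Big)e_k\Big(\frac{y_1}{L_1}\Big)=\frac1{\ell_*}\sum_{t\ge1}e^{-t\delta}h_t^{L_1}(x_1,y_1),$$
$$M=\frac1V\sum_kn_{[k]}=\frac1{\ell_*}\sum_{t\ge1}e^{-t\delta}\theta_t^{L_1},\qquad r_0=\min(L_2,\delta^{-1/2}).$$

**Lemma 5.** *Uniformly for $u=x/L$ and $u'=y/L$ in $[\epsilon,1-\epsilon]^d$,*
$$K(x,y)=\mathcal K_\delta(x-y)+\chi(u)\chi(u')\Big[\frac{(\log_+r_0-\log_+r(x,y))_+}{2\pi S}+e_1(u_2)e_1(u_2')G(x_1,y_1)\Big]+o(1).\tag{3}$$
*The term containing $G$ is exactly the contribution of the axial modes. Moreover,*
$$\frac NV=\mathcal K_\delta(0)+\frac{\log_+r_0}{2\pi S}+M+o(1).\tag{4}$$

*Proof.* Write $h_j=h_t^{L_j}(x_j,y_j)$ and $p_j=e_1(u_j)e_1(u_j')/L_j$. Then
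$$\prod_jh_j=h_1h_2\Big(\prod_{j\ge3}h_j-\prod_{j\ge3}p_j\Big)+h_1(h_2-p_2)\prod_{j\ge3}p_j+h_1\prod_{j\ge2}p_j.$$
Multiply by $e^{-t\delta}$ and sum over $t\ge1$. The third term gives the axial contribution.

By (1), the first term is bounded in modulus by
$$C(t^{-1}+L_2^{-2})\,t^{-1/2}e^{-t/L_2^2}\le Ct^{-3/2}.$$
For fixed $t$ it equals $\prod_jg_t(x_j-y_j)+o(1)$ uniformly, by (2). It therefore contributes $\mathcal K_\delta(x-y)+o(1)$.

In the second term, $\prod_{j\ge3}p_j=\chi(u)\chi(u')/S$. Let $r=r(x,y)$. For $t>L_2^2$, (1) gives $h_1(h_2-p_2)=O(L_2^{-2}e^{-t/L_2^2})$. For $t\le L_2^2$, (2) gives
$$h_1(h_2-p_2)=(4\pi t)^{-1}e^{-r^2/4t}+O(t^{-1/2}L_2^{-1}).$$
Hence
$$\sum_{t\ge1}e^{-t\delta}h_1(h_2-p_2)=\sum_{1\le t\le L_2^2}\frac{e^{-t\delta-r^2/4t}}{4\pi t}+O(1).$$
The terms with $t<r^2$ or $t>1/\delta$ sum to $O(1)$. In the remaining terms the exponential is $1+O(t\delta+r^2/t)$, so replacing it by $1$ costs $O(1)$. The sum is thus $(2\pi)^{-1}(\log_+r_0-\log_+r)_++O(1)$. Since $S\to\infty$, this proves (3).

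The same argument with $h_j=\theta_t^{L_j}$, $p_j=1/L_j$ and $x=y$ proves (4). ∎

We distinguish two cases.

* **Case A:** $\sigma=0$ or $a=\infty$.
* **Case B:** $\sigma>0$ and $a<\infty$.

**Lemma 6.** *We have $\delta\to\delta_0$, $\ \log_+r_0/(2\pi S)\to q$ and $M\to\sigma$.*

*In Case A, $n_{[1]}=o(V)$, and uniformly for $x_1,y_1\in[\epsilon L_1,(1-\epsilon)L_1]$,*
$$G(x_1,y_1)=\sigma e^{-|x_1-y_1|/(2\sigma\ell_*)}+o(1),$$
*where the main term is $0$ if $\sigma=0$.*

*In Case B, $V\delta\to\lambda$ and $\sum_k|n_{[k]}/V-v_k|\to0$.*

*Proof.* Pass to a subsequence along which the three quantities converge to $\delta'\in[0,\infty]$, $q'\le b$ and $\sigma'$. By (1),
$$M\le\frac C{\ell_*\sqrt\delta}+\frac C{V\delta}\le\frac CS\Big((\delta L_2^2)^{-1/2}+(\delta L_2^2)^{-1}\Big).\tag{5}$$
If $\delta'>0$, then $q'=\sigma'=0$, and (4) gives $\rho=\mathcal K_{\delta'}(0)<\rho_c$. If $\delta'=0$, then (4) gives $\rho=\rho_c+q'+\sigma'$. If moreover $\sigma'>0$, then (5) forces $\delta L_2^2\to0$, so $q'=b$. In every case $(\delta',q',\sigma')=(\delta_0,q,\sigma)$.

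If $\sigma=0$, the remaining claims follow from $|G|\le2M$ and $n_{[1]}\le VM$.

Suppose $\sigma>0$ and $a=\infty$. The function $t\mapsto e^{-t\delta}g_t(s)$ is unimodal and bounded by $t^{-1/2}$. Comparing its sum with its integral gives, uniformly in $s$,
$$\sum_{t\ge1}e^{-t\delta}g_t(s)=\frac{e^{-\sqrt\delta|s|}}{2\sqrt\delta}+O(1).$$
Put $w=\ell_*\sqrt\delta$. From (2) and $\theta_t^L\ge1/L$ we get $\theta_t^L\ge cg_t(0)$. Hence $M\ge c/w-o(1)$, so $w$ is bounded below. It follows that
$$\frac{n_{[1]}}V\le\frac1{V\delta}=\frac{V}{L_1^2w^2}\to0 .$$
The errors in (2) contribute $O(1/(V\delta))$ to $M$ and $G$. Therefore
$$M=\frac1{2w}+o(1),\qquad G(x_1,y_1)=\frac{e^{-w|x_1-y_1|/\ell_*}}{2w}+o(1).$$
So $w\to1/(2\sigma)$, which gives the claim.

In Case B, pass to a subsequence with $V\delta\to\lambda'\in[0,\infty]$. Since $n_{[1]}\le N$, we have $\lambda'>0$. For $k\ge2$ we have $n_{[k]}/V\le L_1^2/(V\omega_k)\le Ck^{-2}$, so dominated convergence applies to $M$. The value $\lambda'=\infty$ would give $M\to0$, so $\lambda'<\infty$. Thus $(n_{[k]}/V)_k$ converges in $\ell^1$ to the sequence $(v_k)$ with $\lambda'$ in place of $\lambda$. Its sum is $\sigma$, so $\lambda'=\lambda$. ∎

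## 4. One random field for both ensembles

Under $\mathbb P$, let $z_{\mathbf k}$ be independent Gaussians with variances $n_{\mathbf k}$. The field
$$\Phi=\sum_{\mathbf k}z_{\mathbf k}\phi_{\mathbf k}$$
is almost surely smooth and has covariance $K$. Given $z$, let $\nu_{\mathbf k}$ be independent Poisson variables with means $|z_{\mathbf k}|^2$. Put
$$\mathcal N=\sum_{\mathbf k}\nu_{\mathbf k},\qquad \mathbb P_N=\mathbb P(\,\cdot\mid\mathcal N=N).$$
The $\nu_{\mathbf k}$ are independent geometric variables with means $n_{\mathbf k}$. By Bayes' formula, given $\nu$ the $z_{\mathbf k}$ are independent and rotation invariant, with
$$|z_{\mathbf k}|^2\sim e^{-\eta_{\mathbf k}-\delta}\,\mathrm{Gamma}(\nu_{\mathbf k}+1).\tag{6}$$

The Gibbs states are
$$\Gamma^{\rm gc}=\mathbb E\,\mathsf C(\Phi),\qquad \Gamma^{\rm can}=\mathbb E_N\frac{|\Phi^{\otimes N}\rangle\langle\Phi^{\otimes N}|}{\|\Phi\|^{2N}}.\tag{7}$$
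Indeed, in the occupation number basis, the off-diagonal entries of $\mathbb E\,\mathsf C(\Phi)$ vanish on averaging the phases. The diagonal entries give the law of $\nu$. This proves the first formula. Projecting onto the $N$-particle sector and normalizing gives the second.

So, given $\Phi$, the grand-canonical particles form a Poisson process of intensity $|\Phi|^2$. The canonical particles are $N$ independent points with density $|\Phi|^2/\|\Phi\|^2$.

Put $s_{\mathbf k}^2=n_{\mathbf k}(n_{\mathbf k}+1)$ and $s^2=\sum s_{\mathbf k}^2=\operatorname{Var}\mathcal N$. Then
$$N\le s^2\le N(n_{[1]}+1).\tag{8}$$

**Lemma 7.**

1. *$\mathbb P(\mathcal N=N)\ge c/s$.*
2. *$\|\Phi\|^2/N\to1$ in $\mathbb P_N$-probability.*
3. *Under both $\mathbb P$ and $\mathbb P_N$, the expectations of $|\Phi(x)|^4$ and $|\nabla\Phi(x)|^2$ are at most $C$ for all $x\in\Lambda$.*

*Proof.* 1. The sequence $p(n)=\mathbb P(\mathcal N=n)$ is log-concave, being a limit of convolutions of geometric laws. Apply Jensen's inequality to the piecewise linear extension of $\log p$. Since $\mathbb E\mathcal N=N$,
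$$\log p(N)\ge\mathbb E\log p(\mathcal N)\ge-\tfrac12\log\big(2\pi e(s^2+\tfrac1{12})\big).$$
The last step is the maximum-entropy property of the normal law, applied to $\mathcal N$ plus an independent uniform variable on $[0,1]$.

2. With $y=\|\Phi\|^2/N$, we have $\mathbb P(\mathcal N=N\mid z)\le e^{-N(y-1-\log y)}$. By part 1 and (8), $\mathbb P_N(|y-1|>\epsilon)\le CNe^{-c_\epsilon N}$.

3. Let $m_{\mathbf k}=\mathbb E[|z_{\mathbf k}|^2\mid\nu]$. By (6), $m_{\mathbf k}\le e^{-\eta_{\mathbf k}}(\nu_{\mathbf k}+1)$ and $\mathbb E[|z_{\mathbf k}|^4\mid\nu]\le2m_{\mathbf k}^2$. Conditional independence and rotation invariance give
$$\mathbb E[|\Phi(x)|^4\mid\nu]\le2\Big(\sum m_{\mathbf k}\phi_{\mathbf k}(x)^2\Big)^2,\qquad \mathbb E[|\nabla\Phi(x)|^2\mid\nu]=\sum m_{\mathbf k}|\nabla\phi_{\mathbf k}(x)|^2 .$$
We have $\phi_{\mathbf k}^2+|\nabla\phi_{\mathbf k}|^2\le C(1+\eta_{\mathbf k})/V$. By (1) at $t=1/2$,
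$$\sum(1+\eta_{\mathbf k})m_{\mathbf k}\le\mathcal N+C\sum e^{-\eta_{\mathbf k}/2}\le\mathcal N+CV .$$
Finally, $\mathcal N^2$ has expectation $O(V^2)$ under both measures, by (8). ∎

## 5. Conditioning on the particle number

**Proposition 8.** *Let $x^1,\dots,x^m$ be admissible, and let $\mu_1,\dots,\mu_m$ be finite complex measures on $\mathbb R^d$ with compact support. Then*
$$F:=\sum_i\int\Phi(x^i+w)\,\mu_i(dw)\ \Longrightarrow\ \sum_i\int(\psi_i(w)+X_i)\,\mu_i(dw).$$
*This holds under $\mathbb P$ with the grand-canonical $X_i$, and under $\mathbb P_N$ with the canonical $X_i$.*

*Proof.* Under $\mathbb P$ the variable $F$ is Gaussian. Since $\mathcal K_0$ vanishes at infinity, Lemmas 5 and 6 give
$$K(x^i+w,x^l+w')\to\mathbf 1_{\{i=l\}}\mathcal K_{\delta_0}(w-w')+\mathbb E X_i\overline{X_l},$$
locally uniformly in $w$ and $w'$. This proves the grand-canonical claim.

For the canonical claim, write $F=\sum f_{\mathbf k}z_{\mathbf k}$. Then
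$$|f_{\mathbf k}|^2\le C/V.\tag{9}$$
Let $F'$, $\mathcal N'$ and $s'^2$ be the sums defining $F$, $\mathcal N$ and $s^2$ with the ground state omitted.

**Case A.** Here $s=o(V)$, by (8) and Lemma 6. We show that the conditioning does not change the limit.

*The ground state is negligible.* We have $n\,\mathbb P(\nu_{[1]}=n)\le n\delta e^{-n\delta}\le1$. Hence
$$\mathbb E[\nu_{[1]};\,\mathcal N=N]=\sum_n n\,\mathbb P(\nu_{[1]}=n)\,\mathbb P(\mathcal N'=N-n)\le1.$$
By Lemma 7, $\mathbb E_N\nu_{[1]}\le Cs$. By (6) and (9), $\mathbb E_N|F-F'|^2\le Cs/V\to0$. Also $\mathbb E|F-F'|^2\le Cn_{[1]}/V\to0$.

*The joint characteristic function.* For $|\vartheta|\le\pi$ put $\kappa=1-e^{i\vartheta}$, so that $\operatorname{Re}\kappa\ge0$. Integrating first over $\nu$ and then over $z$ gives
$$\mathbb E\,e^{2i\operatorname{Re}F'+i\vartheta\mathcal N}=\mathbb E\,e^{2i\operatorname{Re}F'-\kappa\|\Phi\|^2}=\hat p(\vartheta)e^{-A(\vartheta)},\tag{10}$$
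where
$$\hat p(\vartheta)=\prod_{\mathbf k}\frac1{1+\kappa n_{\mathbf k}},\qquad A(\vartheta)=\sum_{\mathbf k\ne[1]}\frac{|f_{\mathbf k}|^2n_{\mathbf k}}{1+\kappa n_{\mathbf k}} .$$
We have $\operatorname{Re}A\ge0$ and $|1+\kappa n_{\mathbf k}|\ge1$. So (9) gives
$$|e^{-A(\vartheta)}-e^{-A(0)}|\le|A(\vartheta)-A(0)|\le C|\vartheta|s'^2/V.\tag{11}$$

*Decay of $\hat p$.* List the numbers $s_{\mathbf k}^2$, $\mathbf k\ne[1]$, as $y_1\ge y_2\ge\cdots$. Then $y_1=s_{[2]}^2$ and $y_3\ge s_{[4]}^2$. Moreover
$$\frac{n_{[2]}}{n_{[4]}}\le\frac{e^{\omega_4/L_1^2}-1}{e^{\omega_2/L_1^2}-1}\le C,$$
so $y_1\le Cy_3$.

Split the list into three groups according to the index modulo $3$. The group sums satisfy
$$\Sigma_3\le\Sigma_2\le\Sigma_1\le y_1+\Sigma_3\le C\Sigma_3,$$
so each is at least $cs'^2$. Add the ground state to the first group, whose sum is then at least $cs^2$. Now
$$|1+\kappa n_{\mathbf k}|^2=1+2s_{\mathbf k}^2(1-\cos\vartheta)\ge1+cs_{\mathbf k}^2\vartheta^2.$$
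Using $\prod(1+t_n)\ge1+\sum t_n$ in each group, we obtain
$$|\hat p(\vartheta)|\le(1+cs^2\vartheta^2)^{-1/2}(1+cs'^2\vartheta^2)^{-1},\qquad \int_{-\pi}^\pi|\vartheta|\,|\hat p(\vartheta)|\,d\vartheta\le\frac C{ss'}.\tag{12}$$

*Conclusion.* By Fourier inversion in (10),
$$\mathbb E_Ne^{2i\operatorname{Re}F'}-\mathbb Ee^{2i\operatorname{Re}F'}=\frac1{2\pi\,\mathbb P(\mathcal N=N)}\int_{-\pi}^\pi e^{-iN\vartheta}\hat p(\vartheta)\big(e^{-A(\vartheta)}-e^{-A(0)}\big)\,d\vartheta .$$
Lemma 7, (11) and (12) now give
$$\big|\mathbb E_Ne^{2i\operatorname{Re}F'}-\mathbb Ee^{2i\operatorname{Re}F'}\big|\le Cs\cdot\frac{s'^2}V\cdot\frac1{ss'}=\frac{Cs'}V\to0.\tag{13}$$
The same holds for every complex multiple of $F'$. So $F$ has the same limit law under $\mathbb P_N$ as under $\mathbb P$.

**Case B.** We first work under $\mathbb P$. Write $F'=F_0+F_1$, where $F_0$ contains the non-axial modes and $F_1$ contains the modes $[k]$ with $k\ge2$. The Gaussian variable $F_0$ is independent of the axial modes. By Lemmas 5 and 6,
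$$F_0\Longrightarrow F_0^\infty:=\sum_i\int\big(\psi_i+\chi(u^i)Q_i\big)\,d\mu_i .$$

The numbers $\sqrt Vf_{[k]}$ are uniformly bounded and converge to
$$c_k=\sum_i\mu_i(\mathbb R^d)\,\chi(u^i)e_1(u_2^i)e_k(u_1^i).$$
Realize $z_{[k]}=\sqrt{n_{[k]}}\,\xi_k$ with a fixed sequence of independent standard Gaussians $\xi_k$. Put $\zeta_k=\sqrt{v_k}\,\xi_k$ and $T=\sum_{k\ge2}|\zeta_k|^2$. The $\ell^1$ convergence in Lemma 6 gives, in probability,
$$F_1\to\sum_{k\ge2}c_k\zeta_k,\qquad \frac1V\sum_{k\ge2}|z_{[k]}|^2\to T.$$
Since $\sum_{k\ge2}(\nu_{[k]}-|z_{[k]}|^2)$ has second moment at most $N$, also $V^{-1}\sum_{k\ge2}\nu_{[k]}\to T$.

Every non-axial mode has $n_{\mathbf k}\le L_2^2/\omega_2\le CV/S$. The number of non-axial particles therefore has variance $o(V^2)$, and its mean is $N-VM$. Altogether,
$$\Big(F',\ \frac{N-\mathcal N'}V\Big)\Longrightarrow\Big(F_0^\infty+\sum_{k\ge2}c_k\zeta_k,\ \sigma-T\Big),\tag{14}$$
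with $F_0^\infty$ independent of $(\zeta_k)$.

We now pass to $\mathbb P_N$. Since $\nu_{[1]}$ is geometric, the $\mathbb P_N$-law of $(z_{\mathbf k},\nu_{\mathbf k})_{\mathbf k\ne[1]}$ is the $\mathbb P$-law reweighted by
$$e^{-\delta(N-\mathcal N')}\mathbf 1\{\mathcal N'\le N\}.$$
This weight is at most $1$. We have $\mathbb P(T=\sigma)=0$, because $T=0$ if $a=0$ and $T$ has a density otherwise. So the weight converges, jointly with (14), to $e^{-\lambda(\sigma-T)}\mathbf 1\{T\le\sigma\}$. This limit has positive mean, because $\mathbb ET=\sigma-1/\lambda<\sigma$.

Hence (14) holds under $\mathbb P_N$, with the law of $(\zeta_k)_{k\ge2}$ reweighted by $e^{\lambda T}\mathbf 1\{T\le\sigma\}$. The factor $e^{\lambda T}$ has finite mean $\prod_{k\ge2}(1+a\lambda/\omega_k)$. It preserves independence and changes the variances $v_k$ into $a/\omega_k$. The reweighted law is therefore the canonical one of Section 2.

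Finally, consider $z_{[1]}$ under $\mathbb P_N$, given all the other modes. By (6) it has a uniform phase, and $|z_{[1]}|^2\sim e^{-\delta}\,\mathrm{Gamma}(N-\mathcal N'+1)$. Since $\delta\to0$,
$$\frac{|z_{[1]}|^2}V-\frac{N-\mathcal N'}V\to0\quad\text{in probability.}$$
Thus $F\Rightarrow F_0^\infty+\sum_{k\ge1}c_k\zeta_k$ with the canonical coefficients $\zeta_k$, as claimed. ∎

## 6. Proofs of the main results

### Proof of Theorem 1

Let $v=(\Phi(x^i+\cdot)|_D)_{i\le m}$. By Lemma 7 and Rellich's theorem, the laws of $v$ are tight in $L^2(D)^m$. Proposition 8 identifies the limit of every continuous linear functional. So $v\Rightarrow v_\infty=(\psi_i+X_i)_{i\le m}$.

By Skorokhod's theorem we may assume that $v\to v_\infty$ almost surely. In the canonical case we may also assume that $\|\Phi\|^2/N\to1$ almost surely.

Take the partial trace in (7). The grand-canonical reduced state is $\mathbb E\,\mathsf C(v)$. The canonical reduced state is the expectation of
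$$\bigoplus_{n=0}^N\binom Nn\|\Phi\|^{-2n}\Big(1-\frac{\|v\|^2}{\|\Phi\|^2}\Big)^{N-n}|v^{\otimes n}\rangle\langle v^{\otimes n}| .$$
In both cases each $n$-particle block converges almost surely, in trace norm, to the corresponding block of $\mathsf C(v_\infty)$. All these direct sums are positive and have trace one, so they converge in trace norm. Bounded convergence finishes the proof for the states.

Trace-norm convergence implies total variation convergence of the outcome of any measurement, and in particular of the particle positions. ∎

### Proof of Theorem 2

For each window $W$ choose a real $f_W\in C(\overline U)$. It suffices to find the limit law of $\sum_W\int f_W\,d\mu_W$.

*Step 1: from particles to the field.* Put
$$I=\sum_W\int_Uf_W(y)\,|\Phi(x_W(y))|^2\,dy.$$
Let $\Theta=1$ in the grand-canonical case and $\Theta=N/\|\Phi\|^2$ in the canonical case. Given $\Phi$, the variable $\int f_W\,d\mu_W$ has mean $\Theta\int f_W|\Phi\circ x_W|^2$. Its conditional variance is at most $\Theta|W|^{-1}\int f_W^2|\Phi\circ x_W|^2$. By Lemma 7, $\sum_W\int f_W\,d\mu_W-I\to0$ in probability.

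*Step 2: sampling.* For each $W$ take uniform points $y^{W,1},\dots,y^{W,p}\in U$, all independent of each other and of $\Phi$. Put
$$I_p=\frac1p\sum_W\sum_{i\le p}f_W(y^{W,i})\,|\Phi(x_W(y^{W,i}))|^2 .$$
By the fourth moment bound in Lemma 7, $I-I_p$ has second moment at most $C/p$, uniformly along the sequence.

*Step 3: the limit for fixed $p$.* The claimed limit does not depend on the choice of subsequence. We may therefore assume that $\ell_j/\ell_j'$ converges in $[0,\infty]$ for every $j$ and all windows $W,W'$.

Consider two distinct sample points $x=x_W(y)$ and $x'=x_{W'}(y')$, where possibly $W=W'$. For almost every $(y,y')$, each ratio $|x_j-x_j'|/\max(\ell_j,\ell_j')$ has a positive finite limit. So the sample points are almost surely admissible. For this pair,

* $\gamma_{il}=\max(\gamma,\gamma')$;
* $\tau_{il}=|\tau y_1-\tau'y_1'|$ if $\tau$ and $\tau'$ are finite, and $\tau_{il}=\infty$ otherwise.

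Let $\xi_i,\xi_i'$ be new independent standard Gaussians. Comparing covariances, we may take
$$Q_i=B_{(q-\gamma)_+}+\sqrt{\min(q,\gamma)}\,\xi_i,\qquad Z_i=Y(y)+\sqrt\sigma\,\mathbf 1_{\{\tau=\infty\}}\xi_i'$$
for a sample point $y$ in a window with parameters $\gamma$ and $\tau$.

Apply Proposition 8 to point masses, conditionally on the sample points. It shows that $I_p\Rightarrow J_p$, where $J_p$ is obtained from $I_p$ by replacing each value of $\Phi$ with the corresponding $\psi_i(0)+X_i$.

*Step 4: letting $p\to\infty$.* Given $(B,Z,\Omega)$, the summands of $J_p$ are independent. Those belonging to $W$ have conditional mean $p^{-1}\int f_WR_W$. The fourth moments of $\psi_i(0)+X_i$ are bounded, by Lemma 7 and Fatou's lemma. Hence $J_p-\sum_W\int f_WR_W$ has second moment at most $C/p$. Together with Steps 2 and 3, this gives $I\Rightarrow\sum_W\int f_WR_W$. ∎

### Proof of Corollary 3

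We first record two properties of the canonical $Z(u)$, for $u\in(0,1)$, in Case B.

**(i) $Z(u)$ is not a nondegenerate Gaussian.** We have $|\sum_{k\le n}\zeta_ke_k(u)|\le\sqrt{2n\sigma}$. The rest of the series has a bounded density with respect to a Gaussian law of variance at most $2a\sum_{k>n}\omega_k^{-1}$. This variance tends to $0$ as $n\to\infty$. So $\mathbb Ee^{t|Z(u)|^2}<\infty$ for every $t$.

**(ii) $|Z(u)|$ is almost surely constant if and only if $a=0$.** If $a=0$, then $|Z(u)|=\sqrt\sigma\,e_1(u)$. If $a>0$, write $Z(u)=\zeta_1e_1(u)+Z'$. The first term is almost surely nonzero. So is $Z'$, because $e_2$ and $e_3$ have no common zero in $(0,1)$. The phase of $\zeta_1$ is uniform and independent of $(|\zeta_1|,Z')$, so $|Z(u)|$ is not constant.

Now take $m=1$ in Theorem 1. The field $\psi_1$ is mixing, since its covariance vanishes at infinity. A Cox process with ergodic intensity is ergodic [DV, §12.3]. So, given $X_1$, the limit process is ergodic with density $\rho_{\rm n}+|X_1|^2$, and its conditional law depends only on $|X_1|$. Consequently the law of the process determines the law of $|X_1|$, and the process is ergodic exactly when $|X_1|$ is constant.

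*Part 1.* In Case A the two limits are the same by definition. In Case B, $X_1$ is rotation invariant, so its law is determined by that of $|X_1|$. The characteristic function of $Q_1$ has no zeros, so the law of $X_1$ determines that of $Z(u_1)$. The grand-canonical $Z(u_1)$ is a nondegenerate Gaussian. By (i), the two limits differ.

*Part 2.* If $\rho\le\rho_c$, then $X_1=0$. Let $\rho>\rho_c$. If $b>0$, then $q>0$ and $X_1$ has a density. If $b=0$ and $a=\infty$, then $X_1$ is a nondegenerate Gaussian. If $b=0$ and $a<\infty$, apply (ii).

*Part 3.* For $W=\Lambda$ we have $\gamma\ge b\ge q$ and $\tau=a$. So the profile is deterministic in Case A. In Case B it is the continuous function
$$\rho_c+\chi(u)^2\big(b+e_1(u_2)^2|Z(u_1)|^2\big),$$
and (ii) applies. ∎

### Proof of Corollary 4

The mean-field state is a mixture of ideal canonical states. The weight of particle number $n$ is proportional to $\mathbb P(\mathcal N=n)\,e^{\mu n-g_0n^2/(2V)}$, for some real $\mu$ depending on the box.

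Since $\mathbb P(\mathcal N=n)$ is log-concave, the logarithm of the weight has second differences at most $-g_0/V$. The normalized weight at distance $j$ from a mode is therefore at most $e^{-g_0j(j-1)/(2V)}$. So the mean distance from the mode is $o(V)$, and $n/V\to\rho$ in probability.

Choose $\epsilon_\Lambda\to0$ such that the set $\{n:|n/V-\rho|\le\epsilon_\Lambda\}$ has weight tending to $1$. Theorems 1 and 2 hold, with the same limits, for every sequence of integers with $N/V\to\rho$. They therefore hold uniformly on this set, and hence for the mixture. ∎
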